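\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\Bez}{Bez}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Sums of squares and the preservation of real roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
Differentiation, finite free convolution and the P\'olya--Schur multiplier sequences all send real-rooted polynomials to real-rooted polynomials. The discriminant of the image is then a nonnegative polynomial in the roots of the input, and one may ask whether it is a sum of squares. Sottile and Mukhin conjectured this for the first derivative. Sanyal, Sturmfels and Vinzant proved it, and the conjecture has been extended to derivatives of all orders. We show that the answer is positive for \emph{every} linear operator that preserves real-rootedness. In fact, an operator is such a preserver if and only if the B\'ezout matrix of the image is a matrix sum of squares in the roots of the input. For derivatives and for the finite free additive convolution the certificate is explicit, and for the convolution it is polynomial in both sets of roots. The proofs rest on a new Christoffel--Darboux identity for polarizations. As a consequence, Borchardt's theorem on the discriminant of a symmetric matrix extends to all preservers.

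\section{Introduction}

Linear operators that preserve real-rootedness are a basic tool in analysis, combinatorics and random matrix theory. Rolle's theorem gives the first example. Others are the multiplier sequences of P\'olya and Schur \cite{PS}, the backward heat flow, and the convolution of Walsh \cite{Walsh}, which is now the additive convolution of finite free probability \cite{MSS}. Borcea and Br\"and\'en \cite{BB1} classified all such operators.

Every preserver produces polynomial inequalities. If the input has real roots $x_1,\dots,x_n$, then the discriminant of the output is a nonnegative polynomial in $x$. Newton's inequalities arise in this way. The usual proofs locate zeros in the complex plane, and they do not show whether an algebraic identity lies behind the inequality. The model for such an identity is Borchardt's theorem \cite{Borchardt} that the discriminant of a real symmetric matrix is a sum of squares in its entries. Definite determinantal representations lead to similar certificates \cite{NPT}. Real-rootedness alone does not: there are hyperbolic polynomials whose Wronskians and B\'ezout matrices are not sums of squares \cite{KPV,Saunderson}.

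In 2007, Sottile and Mukhin conjectured that the discriminant of $P'$ is a sum of squares of polynomials in the differences of the roots of $P$; see \cite{AS}. This was proved by Sanyal, Sturmfels and Vinzant \cite[Corollary 14]{SSV}, using that the roots of $P'$ are the eigenvalues of a symmetric matrix depending linearly on $x$. Alexandersson and Shapiro \cite{AS} proposed an extension to derivatives of every order, with squares of a special combinatorial form. Riener and Shapiro \cite{RS} state the sum-of-squares question for higher derivatives as their Conjecture 1.1 and the combinatorial form as their Conjecture 1.2. They study these through the derivatives of small degree, starting with the cubic.

The other closely related work concerns elementary symmetric polynomials. Their Rayleigh differences are sums of squares \cite{KPV}, and their hyperbolicity cones are spectrahedral \cite{Branden}. Kummer \cite{Kummer} lifted the latter result to symmetric matrices by means of exterior powers, and deduced sum-of-squares forms of Newton's inequalities. These results use structure that is special to differentiation. We know of no earlier certificate for the finite free convolution in general degree, or for a general preserver.

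We settle the sum-of-squares question for all linear preservers at once, and for the whole B\'ezout matrix as well as its determinant. In particular, Conjecture 1.1 of \cite{RS} holds for all degrees and all orders; we do not address their Conjecture 1.2. The main ingredient is an identity of Christoffel--Darboux type. Decompositions of this shape for symmetric multiaffine polynomials were studied by Knese \cite{Knese}, who determined their coefficients by a recursion. We find a closed form that is a sum of squares in the roots as well as in the variables. Combined with a passage to exterior powers in the spirit of \cite{Kummer}, and with the theorem of Helton and Vinnikov \cite{HV}, it gives the general result.

\section{Preliminaries}\label{sec:prelim}

Let $\R_n[z]$ be the space of real polynomials of degree at most $n$, where $n\ge1$, and put $P_x(z)=\prod_{i=1}^n(z-x_i)$. A real polynomial is \emph{real-rooted} if it is zero or has no nonreal zeros. A linear map $T:\R_n[z]\to\R[t]$ is a \emph{preserver} if it maps real-rooted polynomials to real-rooted polynomials. A polynomial $G\in\R[t,y]$ is \emph{real stable} if it has no zero with $\operatorname{Im}t>0$ and $\operatorname{Im}y>0$.

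For a vector $u$, we write $u^{(i)}$ for $u$ with its $i$th entry deleted, and $t-u$ for $(t-u_1,t-u_2,\dots)$. The $k$th elementary symmetric polynomial is $e_k$. For $f\in\R_m[z]$, the \emph{polarization} $\Pol_mf(u_1,\dots,u_m)$ is the unique symmetric multiaffine polynomial equal to $f(z)$ at $u=(z,\dots,z)$. By uniqueness,
\begin{equation}\label{eq:pol}
\Pol_mP_w(u)=\frac1{m!}\sum_{\pi\in\Sym_m}\prod_{i=1}^m(u_i-w_{\pi(i)}),\qquad
\sum_{i=1}^m\partial_{u_i}\Pol_mf=\Pol_mf' .
\end{equation}

The \emph{B\'ezout kernel} of two polynomials is
\[
\Bez(f,g)(s,t)=\frac{f(s)g(t)-g(s)f(t)}{s-t},\qquad \Bez(f)=\Bez(f,f').
\]
Since $P_w'=\sum_jP_{w^{(j)}}$, we have
\begin{equation}\label{eq:bezP}
\Bez(P_w)(s,t)=\sum_jP_{w^{(j)}}(s)P_{w^{(j)}}(t).
\end{equation}
If $f$ has degree $d\geq1$ and leading coefficient $c$, the coefficients of $\Bez(f)$ form the $d\times d$ \emph{B\'ezout matrix}. Its determinant is $c^2\disc f$.

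Finally, $K\in\R[s,t,x]$ is a \emph{Gram kernel} in $x$ if
\[
K(s,t;x)=\sum_\alpha g_\alpha(s,x)\,g_\alpha(t,x)
\]
for finitely many real polynomials $g_\alpha$. Derivatives, B\'ezout kernels and discriminants of a polynomial $F(t;x)$ are always taken with respect to $t$.

\section{Certificates for real-rootedness preservers}\label{sec:results}

\subsection{Motivation}

The discriminant has high degree in the roots, and it is awkward to work with directly. The B\'ezout kernel is only quadratic in each root, and a certificate for it carries more information.

\begin{theorem}\label{thm:basic}
Let $F(t;x)$ be a real polynomial that is multiaffine in $x$ and has degree $d\ge1$ in $t$. Suppose that $\Bez(F)$ is a Gram kernel in $x$. Then $F(\cdot\,;x)$ is real-rooted for every real $x$. Moreover, $\disc F$ and all principal minors of the B\'ezout matrix are sums of squares in $\R[x]$.
\end{theorem}

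\begin{proof}
Fix a real $x$ with $F(\cdot\,;x)\not\equiv0$. For $\operatorname{Im}s>0$ and $F(s)\neq0$,
\[
0\le\sum_\alpha|g_\alpha(s,x)|^2=\Bez(F)(s,\bar s)=-|F(s)|^2\,\frac{\operatorname{Im}(F'/F)(s)}{\operatorname{Im}s}.
\]
The imaginary part of $F'/F$ takes both signs near a zero of $F$. Hence $F$ has no zero in the upper half-plane.

Next, $\sum_\alpha g_\alpha(t,x)^2=F'^2-FF''$, so each $g_\alpha$ has degree less than $d$ in $t$. The B\'ezout matrix is therefore $W(x)^\T W(x)$, where $W$ holds the coefficients of the $g_\alpha$. By the Cauchy--Binet formula its principal minors are sums of squares. One of them is $c(x)^2\disc F$, with $c$ the leading coefficient. The factor $c^2$ can be cancelled by Lemma \ref{lem:sos}(i).
\end{proof}

We first state the two cases in which the certificate is explicit, and then the general result. The explicit formulas involve a kernel $K_m(u,v;\eta)$, constructed in Section \ref{sec:CD}. Here $u,v\in\R^{m-1}$, and $\eta$ is a list of $m-1$ vectors in $\R^2$. For now it is enough to know that $K_m$ is a positive rational combination of products $\varphi(u;\eta)\varphi(v;\eta)$, where the $\varphi$ are polynomials with rational coefficients. For $w\in\R^{m-1}$ we write $K_m(u,v;w)$ for the kernel with $\eta_b=(1,-w_b)$.

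\subsection{Derivatives}

\begin{theorem}\label{thm:der}
Let $0\le k<n$ and $d=n-k$, and let $F$ be the monic multiple of $P_x^{(k)}$. Let $\eta$ consist of $d-1$ copies of $(1,0)$ and $k$ copies of $(0,1)$. Then
\[
\Bez(F)(s,t)=\frac dn\sum_{i=1}^nK_n\big(s-x^{(i)},\,t-x^{(i)};\,\eta\big).
\]
Consequently, $\disc P_x^{(k)}$ is a sum of squares of rational polynomials in the differences $x_i-x_j$.
\end{theorem}

\begin{remark}
Derivatives alone can also be handled by the recursion of Marcus and Lopes \cite{ML} that underlies \cite{Branden}. Put $W_d(u,v)=e_d(u)e_{d-1}(v)-e_{d-1}(u)e_d(v)$. Then
\[
d\,W_d(u,v)=\sum_i\Big\{(u_i-v_i)\,e_{d-1}(u^{(i)})e_{d-1}(v^{(i)})+u_iv_i\,W_{d-1}(u^{(i)},v^{(i)})\Big\},
\]
and induction on $d$ gives a Gram kernel at $u=s-x$, $v=t-x$. This recursion is specific to elementary symmetric polynomials, and the next two theorems need a different argument.
\end{remark}

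\subsection{Finite free convolutions}

The finite free additive convolution of $P_x$ and $P_y$ is
\[
(P_x\boxplus P_y)(t)=\frac1{n!}\sum_{\pi\in\Sym_n}\prod_{i=1}^n(t-x_i-y_{\pi(i)}).
\]
It is also the expected characteristic polynomial of $\diag(x)+O\diag(y)O^\T$ for a Haar orthogonal matrix $O$ \cite{MSS}.

\begin{theorem}\label{thm:free}
For every $n$,
\[
\Bez(P_x\boxplus P_y)(s,t)=\frac1n\sum_{i,j=1}^nK_n\big(s-x^{(i)},\,t-x^{(i)};\,y^{(j)}\big).
\]
Consequently, $\disc(P_x\boxplus P_y)$ is a sum of squares of rational polynomials in the differences $x_i-x_j$ and $y_i-y_j$.
\end{theorem}

Together with Theorem \ref{thm:basic}, this derives Walsh's theorem that $P_x\boxplus P_y$ is real-rooted from a single polynomial identity.

\subsection{Arbitrary linear preservers}

Our main result requires no structure of the operator.

\begin{theorem}\label{thm:main}
A linear map $T:\R_n[z]\to\R[t]$ is a preserver if and only if $\Bez(TP_x)$ is a Gram kernel in $x$. If $T$ is a preserver and $TP_x$ has positive degree in $t$, then $\disc(TP_x)$ and all principal minors of the B\'ezout matrix of $TP_x$ are sums of squares in $\R[x]$.
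\end{theorem}

Thus B\'ezout matrices without a certificate, such as those in \cite{Saunderson}, never arise from a linear preserver. The theorem covers all multiplier sequences, all polar derivatives, the backward heat flow and their compositions. Unlike the two preceding theorems it does not give a closed formula, because the certificate depends on a determinantal representation of the symbol of $T$.

The roots can be replaced by the entries of a matrix.

\begin{corollary}\label{cor:matrix}
Let $X$ and $Y$ be real symmetric $n\times n$ matrices, and let $T$ be a preserver whose range contains a nonconstant polynomial. The discriminant of $T[\det(z-X)]$ is a sum of squares of polynomials in the entries of $X$. The discriminant of $\det(z-X)\boxplus\det(z-Y)$ is a sum of squares of polynomials in the entries of $X$ and $Y$.
\end{corollary}

For $T$ the identity, this is Borchardt's theorem. For the preserver that sends $\sum_k\binom nka_kz^k$ to $a_j+2a_{j+1}t+a_{j+2}t^2$, it is Kummer's form of Newton's inequalities.

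\section{A new class of Christoffel--Darboux identities}\label{sec:CD}

Fix $m\ge1$. For a $2\times2$ matrix $X$, let $h_k(X)$ be the trace of $X$ on the $k$th symmetric power. It is a polynomial in $\tau=\tr X$ and $\Delta=\det X$, determined by
\begin{equation}\label{eq:h}
\sum_{k\ge0}h_kz^k=(1-\tau z+\Delta z^2)^{-1}.
\end{equation}
The group $\Sym_{m-1}$ permutes the factors of $(\R^2)^{\otimes(m-1)}$. For $0\le r\le(m-1)/2$, let $E_r$ be the orthogonal projection onto the isotypic component of shape $(m-1-r,r)$. It is a rational linear combination of permutations. The irreducible representation of this shape has dimension $\binom{m-1}r-\binom{m-1}{r-1}=\frac{m-2r}m\binom mr$. Hence Schur--Weyl duality \cite[Lecture 6]{FH} gives
\begin{equation}\label{eq:SW}
\tr\big(E_rX^{\otimes(m-1)}\big)=\frac{m-2r}{m}\binom mr\Delta^r\,h_{m-1-2r}(X).
\end{equation}

For a vector $u$ of any length, put $\xi(u)=\bigotimes_i(u_i,1)^\T$. For $\eta_1,\dots,\eta_{m-1}\in\R^2$ and $\sigma\in\Sym_{m-1}$, put
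\[
R_\eta(z)=\prod_{b=1}^{m-1}\langle\eta_b,(z,1)\rangle,\qquad
\omega_\sigma=\eta_{\sigma(1)}\otimes\dots\otimes\eta_{\sigma(m-1)}.
\]
The kernel used in Section \ref{sec:results} is
\begin{equation}\label{eq:K}
K_m(u,v;\eta)=\frac1{(m-1)!}\sum_{\sigma}\sum_{r}\binom mr^{-1}\langle E_r\omega_\sigma,\xi(u)\rangle\,\langle E_r\omega_\sigma,\xi(v)\rangle .
\end{equation}
In particular $K_1=1$.

\begin{theorem}\label{thm:CD}
Let $R=R_\eta$. For all $u,v\in\R^m$,
\begin{multline}\label{eq:CD}
\Pol_m(zR)(u)\,\Pol_mR(v)-\Pol_mR(u)\,\Pol_m(zR)(v)\\
=\frac1m\sum_{i=1}^m(u_i-v_i)\,K_m\big(u^{(i)},v^{(i)};\eta\big).
\end{multline}
\end{theorem}

\begin{proof}
Put
\[
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\rho=\frac1{(m-1)!}\sum_\sigma\omega_\sigma\omega_\sigma^\T,\qquad
\Omega=\sum_r\binom mr^{-1}E_r .
\]
On $(\R^2)^{\otimes m}$, let $\Pi=\frac1{m!}\sum_\pi\pi$ be the symmetrizer, and let $\mathcal A(Z)=\frac1{m!}\sum_\pi\pi Z\pi^{-1}$.

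Pairing $\Pi\xi(u)$ with $\omega_\sigma\otimes(1,0)^\T$ gives $\Pol_m(zR)(u)$, and pairing it with $\omega_\sigma\otimes(0,1)^\T$ gives $\Pol_mR(u)$. So the left side of \eqref{eq:CD} is $\xi(u)^\T\Pi(\rho\otimes J)\Pi\,\xi(v)$. The matrix $\rho$ commutes with $\Sym_{m-1}$, and hence with each $E_r$. Therefore \eqref{eq:K} is the bilinear form of $\Omega\rho$. As $(u_i,1)J(v_i,1)^\T=u_i-v_i$, the right side of \eqref{eq:CD} is $\xi(u)^\T\mathcal A(\Omega\rho\otimes J)\,\xi(v)$. It suffices to prove
\begin{equation}\label{eq:op}
\Pi(\rho\otimes J)\Pi=\mathcal A(\Omega\rho\otimes J).
\end{equation}

Both sides are linear in $\rho$, which is the symmetrized tensor product of the symmetric matrices $\eta_b\eta_b^\T$. By polarization we may take $\rho=S^{\otimes(m-1)}$ with $S$ symmetric. Both sides of \eqref{eq:op} lie in the commutant of $\Sym_m$. This algebra is closed under transposition and is spanned by the matrices $X^{\otimes m}$. It is therefore enough to compare traces against $X^{\otimes m}$.

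On the right we obtain $\tr(\Omega\,(SX)^{\otimes(m-1)})\tr(JX)$. By \eqref{eq:SW}, this equals
\begin{equation}\label{eq:trace}
\frac{\tr(JX)}m\sum_r(m-2r)\,\Delta^rh_{m-1-2r},
\end{equation}
where $\Delta$ and $h_k$ are evaluated at $SX$. On the left we obtain
\[
\frac1m\,\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}h_m\big((S+\varepsilon J)X\big).
\]
Since $S$ is symmetric, $\det(S+\varepsilon J)=\det S+\varepsilon^2$. So only the trace of $(S+\varepsilon J)X$ changes to first order, and the last display is $m^{-1}\tr(JX)\,\partial_\tau h_m$. By \eqref{eq:h} and the Clebsch--Gordan rule $h_jh_k=\sum_{r=0}^{\min(j,k)}\Delta^rh_{j+k-2r}$,
\[
\partial_\tau h_m=\sum_{j=0}^{m-1}h_jh_{m-1-j}=\sum_r(m-2r)\,\Delta^rh_{m-1-2r}.
\]
This agrees with \eqref{eq:trace}.
\end{proof}

The left side of \eqref{eq:CD} is the polarization of $(s-t)R(s)R(t)$ in both variables. Linearity now gives the form that we use.

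\begin{corollary}\label{cor:CD}
Let $f,g\in\R_m[z]$, and suppose that $\Bez(f,g)(s,t)=\sum_\gamma c_\gamma R_{\eta^\gamma}(s)R_{\eta^\gamma}(t)$. Then
\begin{multline*}
\Pol_mf(u)\Pol_mg(v)-\Pol_mg(u)\Pol_mf(v)\\
=\frac1m\sum_{i=1}^m(u_i-v_i)\sum_\gamma c_\gamma K_m\big(u^{(i)},v^{(i)};\eta^\gamma\big).
\end{multline*}
\end{corollary}

\section{Examples in low degree}

For $m=2$ we have $K_2(u,v;w)=(u-w)(v-w)$. Theorem \ref{thm:free} with $n=2$ reads
\[
\Bez(P_x\boxplus P_y)(s,t)=\tfrac12\sum_{i,j}(s-x_i-y_j)(t-x_i-y_j).
\]

For $m=3$, the projections $E_0$ and $E_1$ symmetrize and antisymmetrize two factors, so
\[
K_3(u,v;w)=\Pol_2P_w(u)\,\Pol_2P_w(v)+\tfrac1{12}(w_1-w_2)^2(u_1-u_2)(v_1-v_2).
\]
With $n=3$ and $F_{ij}=P_{x^{(i)}}\boxplus P_{y^{(j)}}$, this gives
\[
\Bez(P_x\boxplus P_y)(s,t)=\frac13\sum_{i,j}F_{ij}(s)F_{ij}(t)+\frac1{36}\sum_{i<i'}(x_i-x_{i'})^2\sum_{j<j'}(y_j-y_{j'})^2 .
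\]
As a check, let $x$ and $y$ have sum zero, and put $p=\frac12\sum x_i^2$ and $q=\frac12\sum y_j^2$. At $s=t=0$ the left side is $(p+q)^2$. The two terms on the right are $p^2+pq+q^2$ and $pq$.

The simplest instance of Theorem \ref{thm:main} for the multiplier sequence $z^k\mapsto t^k/k!$ has $n=2$. Here $TP_x=t^2/2-(x_1+x_2)t+x_1x_2$, and the discriminant is $x_1^2+x_2^2$.

\section{Proofs of the results in Section \ref{sec:results}}\label{sec:proofs}

We use three standard facts about sums of squares. Their proofs are in the Appendix.

\begin{lemma}\label{lem:sos}
\begin{enumerate}
\item[(i)] Let $c,p\in\R[x]$, with $c$ nonzero and multiaffine. If $c^2p$ is a sum of squares, then so is $p$.
\item[(ii)] A coefficientwise limit of Gram kernels of bounded degree is a Gram kernel.
\item[(iii)] Let $\delta\in\R[t]$ be nonzero and real-rooted, and let $g_\alpha\in\R[x,t,1/\delta]$. If $\sum_\alpha g_\alpha^2$ is a polynomial, then so is each $g_\alpha$.
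\end{enumerate}
\end{lemma}

\subsection{Proof of Theorems \ref{thm:der} and \ref{thm:free}}

In both theorems the polynomial has the form $F(t)=\Pol_nf(t-x)$. In Theorem \ref{thm:der} we have $f=z^d$, because $P_x^{(k)}(t)=k!\,e_d(t-x)$. In Theorem \ref{thm:free} we have $f=P_y$, by \eqref{eq:pol}. In either case \eqref{eq:pol} gives $F'(t)=\Pol_nf'(t-x)$.

For $f=z^d$ we have $\Bez(f)=d\,s^{d-1}t^{d-1}=d\,R_\eta(s)R_\eta(t)$. For $f=P_y$ we use \eqref{eq:bezP}. Apply Corollary \ref{cor:CD} to $(f,f')$ with $u=s-x$ and $v=t-x$, and divide by $u_i-v_i=s-t$. This proves the two formulas.

The polynomial $F$ is monic, the data in \eqref{eq:K} are rational, and a positive rational number is a sum of rational squares. So the Cauchy--Binet argument in Theorem \ref{thm:basic} writes $\disc F$ as a sum of squares over $\mathbb Q$. The discriminant is unchanged by translating $x$ or $y$. Substituting $x_i-x_n$ for $x_i$, and $y_j-y_n$ for $y_j$, gives squares of polynomials in the differences. \qed

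\subsection{Proof of Theorem \ref{thm:main}}

We need two published results. The first is the classification of preservers \cite[Theorem 2]{BB1}.

\begin{lemma}\label{lem:BB}
If $T:\R_n[z]\to\R[t]$ is a preserver, then one of the following holds.
\begin{enumerate}
\item[(a)] $TP=\lambda(P)f+\mu(P)g$, where $\lambda,\mu$ are linear functionals and $f,g$ are real-rooted with interlacing zeros.
\item[(b)] One of the polynomials $T[(z+y)^n]$ and $T[(z-y)^n]$ is real stable in $(t,y)$.
\end{enumerate}
\end{lemma}

The second is the theorem of Helton and Vinnikov \cite{HV,LPR}, in the form given in \cite{BB2}.

\begin{lemma}\label{lem:HV}
A real stable polynomial $G(t,y)$ of total degree $N\geq1$ equals $\pm\det(tA+yB+C)$, where $A,B,C$ are real symmetric $N\times N$ matrices and $A,B$ are positive semidefinite.
\end{lemma}

We deduce Theorem \ref{thm:main} from the following statement, which is proved in Section \ref{sec:stable}.

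\begin{theorem}\label{thm:stable}
Let $G(t,y)$ be real stable, of degree at most $n$ in $y$. Put $H(t;x)=\Pol_n[G(t,\cdot)](x)$. Then $\Bez(H)$ is a Gram kernel in $x$.
\end{theorem}

Let $T$ be a preserver. The polarization of $T[(z\pm y)^n]$ in $y$ is $TP_{\mp x}$. So in case (b), Theorem \ref{thm:stable} shows that $\Bez(TP_x)$ is a Gram kernel.

In case (a), either $f$ and $g$ are linearly dependent, or $f/g$ maps the upper half-plane into the upper or the lower half-plane. After changing the signs of $g$ and $\mu$ if necessary, $f(t)+yg(t)$ is therefore real stable or zero. Theorem \ref{thm:stable} with $n=1$ shows that $\Bez(f+yg)$ is a Gram kernel in $y$. Its factors have degree at most one in $y$, since the kernel has degree at most two. Homogenizing gives polynomials $p_\alpha,q_\alpha$ with
\[
\Bez(\lambda f+\mu g)(s,t)=\sum_\alpha(\lambda p_\alpha+\mu q_\alpha)(s)\,(\lambda p_\alpha+\mu q_\alpha)(t)
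\]
for all real $\lambda,\mu$. It remains to substitute the polynomials $\lambda(P_x)$ and $\mu(P_x)$.

Conversely, suppose that $\Bez(TP_x)$ is a Gram kernel. By Theorem \ref{thm:basic}, $TP_x$ is real-rooted for all real $x$; this is trivial if it is constant in $t$. Every real-rooted element of $\R_n[z]$ is a limit of multiples of polynomials $P_x$. So $T$ is a preserver by Hurwitz's theorem. The last assertion of Theorem \ref{thm:main} follows from Theorem \ref{thm:basic}. \qed

\subsection{Proof of Theorem \ref{thm:stable}}\label{sec:stable}

The first step is to replace the scalars in Corollary \ref{cor:CD} by matrices. For a real symmetric $n\times n$ matrix $U$, put
\[
\Phi(U)=\Pol_n[\det(y+U)](x),
\]
where the polarization is in $y$. We suppress $x$ from the notation. Let $U_i$ denote the operator on $(\R^n)^{\otimes(n-1)}$ that acts as $U$ on the $i$th factor.

\begin{lemma}\label{lem:matrix}
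There are symmetric $n\times n$ matrices $a(U)$ and $b(U)$ that commute with $U$, and finitely many indices $i_\alpha$ and $n^{n-1}\times n$ matrices $Y_\alpha(U)$, with the following properties. All entries are polynomials in $U$ and $x$, and for all symmetric $U,V,E$,
\begin{gather}
\Phi(U)I=Ua(U)+b(U),\qquad \frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\Phi(U+\varepsilon E)=\tr(a(U)E),\label{eq:ab}\\
b(U)a(V)-a(U)b(V)=\sum_\alpha Y_\alpha(U)^\T(U-V)_{i_\alpha}Y_\alpha(V).\label{eq:matrixCD}
\end{gather}
\end{lemma}

\begin{proof}
For $n=1$, take $a=1$, $b=x_1$ and an empty sum. Let $n\ge2$. Put
\[
Q(z)=\prod_j(z+x_j),\qquad Q_j=\frac{Q}{z+x_j},\qquad Q_{jk}=\frac{Q_j}{z+x_k}.
\]
Define $q_1=\frac1n\sum_jQ_j$ and $q_0=\frac1n\sum_jx_jQ_j$, and let $f_1,f_0$ be their polarizations in $n-1$ variables. If $\lambda$ is the vector of eigenvalues of $U$, then \eqref{eq:pol} gives, for each $k$,
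\begin{equation}\label{eq:Phi}
\Phi(U)=\Pol_nQ(\lambda)=\lambda_kf_1(\lambda^{(k)})+f_0(\lambda^{(k)}).
\end{equation}
Pairing the terms $(j,k)$ and $(k,j)$ shows that
\[
\Bez(q_0,q_1)(s,t)=\frac1{n^2}\sum_{j<k}(x_j-x_k)^2Q_{jk}(s)Q_{jk}(t).
\]
Corollary \ref{cor:CD} with $m=n-1$ now provides indices $i_\alpha$ and real polynomials $p_\alpha$ in $u$ and $x$ such that
\begin{equation}\label{eq:scalar}
f_0(u)f_1(v)-f_1(u)f_0(v)=\sum_\alpha p_\alpha(u)\,(u_{i_\alpha}-v_{i_\alpha})\,p_\alpha(v).
\end{equation}

Write $\mathbf U=(U_1,\dots,U_{n-1})$, and define $\mathbf V$ likewise. Each is a commuting tuple of symmetric operators. So \eqref{eq:scalar} remains true when each monomial $u^\beta v^\gamma$ is replaced by $\mathbf U^\beta\mathbf V^\gamma$, in that order.

Let $\iota:\R^n\to(\R^n)^{\otimes(n-1)}$ be the Hodge star, normalized to be an isometry onto the antisymmetric tensors. For orthogonal $O$ it satisfies $O^{\otimes(n-1)}\iota=\det(O)\,\iota O$. Define
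\[
a(U)=\iota^\T f_1(\mathbf U)\iota,\qquad b(U)=\iota^\T f_0(\mathbf U)\iota,\qquad Y_\alpha(U)=p_\alpha(\mathbf U)\iota .
\]
Suppose that $U$ is diagonal. The image under $\iota$ of the $k$th basis vector involves only basis tensors that use every index except $k$ exactly once. As $f_1$ is symmetric, this image is an eigenvector of $f_1(\mathbf U)$ with eigenvalue $f_1(\lambda^{(k)})$. The same holds for $f_0$. By orthogonal covariance, for every symmetric $U$ we have
\begin{equation}\label{eq:iota}
f_1(\mathbf U)\iota=\iota\,a(U),\qquad f_0(\mathbf U)\iota=\iota\,b(U).
\end{equation}
Moreover, in an eigenbasis of $U$ the matrices $a(U)$ and $b(U)$ are diagonal, with entries $f_1(\lambda^{(k)})$ and $f_0(\lambda^{(k)})$.

The first identity in \eqref{eq:ab} is now \eqref{eq:Phi}. For the second, we may take $U$ diagonal. Since $\Phi$ is a linear combination of principal minors, the off-diagonal entries of $E$ do not contribute to first order, and \eqref{eq:Phi} again gives the claim. Finally, multiply the operator form of \eqref{eq:scalar} by $\iota^\T$ on the left and by $\iota$ on the right. Using \eqref{eq:iota}, we obtain \eqref{eq:matrixCD}.
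\end{proof}

We next express $H$ through $\Phi$. If $G$ has degree $n'<n$ in $y$, then $G\cdot(1+\varepsilon y)^{n-n'}$ is real stable and tends to $G$ as $\varepsilon\to0$. By Lemma \ref{lem:sos}(ii), we may therefore assume that $G$ has degree exactly $n$ in $y$.

Take the representation in Lemma \ref{lem:HV}. As $G$ has total degree $N$, the polynomial $\det(tA+yB)$ is nonzero. So $A$ and $B$ have no common null vector, and $A$ is positive definite on $\ker B$. After a congruence, $B=\diag(I,0)$ and $G=\kappa\det(tA+yB+C)$ for a real constant $\kappa$. Write, in the same blocks,
\[
M(t)=tA+C=\begin{pmatrix}M_{11}&M_{12}\\M_{21}&D\end{pmatrix},\qquad
\Psi(t)=\begin{pmatrix}I\\-D^{-1}M_{21}\end{pmatrix},
\]
and put
\[
U(t)=M_{11}-M_{12}D^{-1}M_{21},\qquad \delta(t)=\det D(t).
\]
If the second block is empty, then $\Psi=I$ and $\delta=1$. Since $A_{22}$ is positive definite, $\delta$ is a nonzero real-rooted polynomial. Schur's formula gives $G=\kappa\,\delta(t)\det(y+U(t))$. Hence the first block has size $n$, and
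\begin{equation}\label{eq:H}
H(t)=\kappa\,\delta(t)\,\Phi(U(t)).
\end{equation}
The following identities are proved in the Appendix.

\begin{lemma}\label{lem:resolvent}
Let $\delta(s)\delta(t)\ne0$. Then
\begin{equation}\label{eq:Udiff}
U(s)-U(t)=(s-t)\,\Psi(s)^\T A\Psi(t).
\end{equation}
Given symmetric $n\times n$ matrices $R_s$ and $R_t$, put $\mathcal R_t=\diag(0,D(t)^{-1})+\Psi(t)R_t\Psi(t)^\T$, and define $\mathcal R_s$ likewise. Then
\begin{multline}\label{eq:res}
\mathcal R_t-\mathcal R_s=(s-t)\,\mathcal R_sA\mathcal R_t\\
+\Psi(s)\big\{(I-R_sU(s))R_t-R_s(I-U(t)R_t)\big\}\Psi(t)^\T .
\end{multline}
\end{lemma}

Write $a_t,b_t,\Phi_t$ for the values of $a,b,\Phi$ at $U(t)$, and put $L(t)=A^{1/2}\Psi(t)$. By \eqref{eq:Udiff},
\[
(U(s)-U(t))_i=(s-t)L_i(s)^\T L_i(t),
\]
where $L_i$ acts as $L$ on the $i$th tensor factor. Stack the matrices $L_{i_\alpha}(t)Y_\alpha(U(t))$ vertically into one matrix $Y(t)$. Then \eqref{eq:matrixCD} becomes
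\begin{equation}\label{eq:Y}
b_sa_t-a_sb_t=(s-t)\,Y(s)^\T Y(t).
\end{equation}

Define the symmetric matrix
\[
\Gamma(t)=\kappa\,\delta(t)\big\{\Phi_t\,\diag(0,D(t)^{-1})+\Psi(t)a_t\Psi(t)^\T\big\}.
\]
We have $\delta'=\delta\tr(D^{-1}A_{22})$, and \eqref{eq:Udiff} gives $U'=\Psi^\T A\Psi$. Differentiating \eqref{eq:H} and using \eqref{eq:ab}, we find
\begin{equation}\label{eq:Hprime}
H'(t)=\tr(A\Gamma(t)).
\end{equation}

The coefficient of $x_1\cdots x_n$ in $\Phi_t$ is $1$, so $\Phi_s\Phi_t\neq0$ for generic $(s,t,x)$. Apply \eqref{eq:res} with $R_t=a_t/\Phi_t$ and $R_s=a_s/\Phi_s$. Then $\mathcal R_t=\Gamma(t)/H(t)$. By \eqref{eq:ab}, the expression in braces in \eqref{eq:res} equals $(b_sa_t-a_sb_t)/(\Phi_s\Phi_t)$. Multiplying by $H(s)H(t)$ and using \eqref{eq:Y}, we get
\[
\frac{H(s)\Gamma(t)-\Gamma(s)H(t)}{s-t}
=\Gamma(s)A\Gamma(t)+\kappa^2\delta(s)\delta(t)\,\Psi(s)Y(s)^\T Y(t)\Psi(t)^\T .
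\]
Multiply by $A$ and take traces. By \eqref{eq:Hprime},
\begin{equation}\label{eq:final}
\Bez(H)(s,t)=\tr\big(Z_1(s)^\T Z_1(t)\big)+\tr\big(Z_2(s)^\T Z_2(t)\big),
\end{equation}
where
\[
Z_1=A^{1/2}\,\Gamma A^{1/2},\qquad Z_2=\kappa\,\delta\,YL^\T .
\]
The entries of $Z_1$ and $Z_2$ lie in $\R[x,t,1/\delta]$. Setting $s=t$ in \eqref{eq:final} shows that the sum of their squares is a polynomial. By Lemma \ref{lem:sos}(iii) they are polynomials, so \eqref{eq:final} exhibits $\Bez(H)$ as a Gram kernel. \qed

\subsection{Proof of Corollary \ref{cor:matrix}}

By Theorem \ref{thm:main}, the symmetric polynomial $p(x)=\disc(TP_x)$ equals $\sum_\alpha g_\alpha(x)^2$. Let $\mathbf X=(X_1,\dots,X_n)$ act on the factors of $(\R^n)^{\otimes n}$, and let $e$ be a unit antisymmetric tensor. In an eigenbasis of $X$ one sees that $p(\mathbf X)e=p(\lambda)e$, where $\lambda$ is the spectrum of $X$. The operators $X_i$ are symmetric and commute, so
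\[
p(\lambda)=\langle e,p(\mathbf X)e\rangle=\sum_\alpha\|g_\alpha(\mathbf X)e\|^2 .
\]
The coordinates of $g_\alpha(\mathbf X)e$ are polynomials in the entries of $X$. For the convolution, start from Theorem \ref{thm:free}, let $\mathbf X$ and $\mathbf Y$ act on two copies of $(\R^n)^{\otimes n}$, and use $e\otimes e$. \qed

\appendix
\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem:sos}}

(i) Write $c^2p=\sum_\alpha g_\alpha^2$. Each $g_\alpha$ vanishes on the real zeros of $c$. As $c$ is multiaffine, it has no repeated irreducible factor. Each such factor has the form $\ell_1x_i+\ell_0$ for some $i$, where $\ell_1\ne0$ and $\ell_0,\ell_1$ do not involve $x_i$. Substituting $x_i=-\ell_0/\ell_1$ in $g_\alpha$ gives the zero rational function, so the factor divides $g_\alpha$ by Gauss's lemma. Hence $c$ divides each $g_\alpha$, and $p=\sum_\alpha(g_\alpha/c)^2$.

(ii) If a Gram kernel $K$ has degree at most $2k$, then setting $s=t$ shows that its factors have degree at most $k$. So $K=\nu(s,x)^\T\Lambda\,\nu(t,x)$, where $\nu$ lists the monomials of degree at most $k$ and $\Lambda$ is positive semidefinite. The integral of $K(t,t;x)$ over the unit cube is the trace of $\Lambda$ against a fixed positive definite matrix. Hence the matrices $\Lambda$ stay bounded along a convergent sequence of kernels. Any limit point of these matrices represents the limiting kernel.

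(iii) Suppose that some $g_\alpha$ has a pole in $t$. It lies at a zero $t_0$ of $\delta$, which is real. Let $k\ge1$ be the largest order of a pole at $t_0$, and let $c_\alpha\in\R[x]$ be the coefficient of $(t-t_0)^{-k}$ in $g_\alpha$. Then $\sum_\alpha c_\alpha^2\ne0$, so $\sum_\alpha g_\alpha^2$ has a pole at $t_0$. This is a contradiction. \qed

\subsection*{Proof of Lemma \ref{lem:resolvent}}

The matrix $M(t)\Psi(t)$ has upper block $U(t)$ and lower block $0$. Hence $\Psi(s)^\T M(t)\Psi(t)=U(t)$. By symmetry, $\Psi(s)^\T M(s)\Psi(t)=U(s)$. Subtracting gives \eqref{eq:Udiff}.

Both sides of \eqref{eq:res} are polynomial in $R_s$ and $R_t$, so we may assume that these are invertible. Put
\[
\Sigma_t=R_t^{-1}-U(t),\qquad \mathcal M_t=M(t)+\diag(\Sigma_t,0),
\]
and define $\Sigma_s,\mathcal M_s$ likewise. The Schur complement of $D(t)$ in $\mathcal M_t$ is $R_t^{-1}$. The block inversion formula therefore gives $\mathcal M_t^{-1}=\mathcal R_t$. Consequently
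\[
\mathcal R_t-\mathcal R_s=\mathcal R_s(\mathcal M_s-\mathcal M_t)\mathcal R_t
=(s-t)\mathcal R_sA\mathcal R_t+\mathcal R_s\diag(\Sigma_s-\Sigma_t,0)\,\mathcal R_t .
\]
The first block column of $\mathcal R_s$ is $\Psi(s)R_s$, and the first block row of $\mathcal R_t$ is $R_t\Psi(t)^\T$. Finally, $R_s(\Sigma_s-\Sigma_t)R_t$ is the expression in braces in \eqref{eq:res}. \qed

\end{document}
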